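\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the topological rigidity of substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A substitution tiling space carries a stable, an unstable and an asymptotic equivalence relation. The unstable relation depends only on the topology of the space. We show that the same holds for the other two, in every dimension and for every totally non-Pisot expansion, conformal or not. The mapping class group of such a space is virtually abelian. Unless the tiling has a product structure, this group is virtually cyclic and the homotopy type of the space determines the substitution up to powers. For totally irreducible expansions, including Pisot ones, every homotopy equivalence is homotopic to an affine homeomorphism.
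\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Substitution tilings are basic models of quasicrystals, and they are usually compared by means of the cohomology and $K$-theory of their tiling spaces. Gon\c{c}alves and Ramirez-Solano \cite{GR} asked how the stable and unstable $C^*$-algebras of a tiling are related. They showed, for tilings of the line and the plane, that one cochain complex computes the $K$-theory of both. In this paper we prove that for non-Pisot tilings the relationship is much closer: the unstable groupoid determines the stable groupoid, and in the absence of a product structure it determines the substitution.

We start with the setting. Let $L$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than one. It need not be conformal or diagonalizable. A substitution with expansion $L$ subdivides the image under $L$ of each of finitely many labelled prototiles into translates of prototiles. It defines a tiling space $\Omega$ and a map $\omega:\Omega\to\Omega$ with $\omega(T-x)=\omega T-Lx$. We assume finite local complexity, primitivity and injectivity of $\omega$, and we then call $\Omega$ a \emph{self-affine tiling space}. Primes denote the objects attached to a second such space $\Omega'$.

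Two tilings are \emph{unstably} equivalent ($R_u$) if they are translates of each other. They are \emph{stably} equivalent ($R_s$) if their images under some $\omega^k$ agree near the origin. The \emph{asymptotic} relation is $R_a=R_s\cap R_u$. With their inductive limit topologies these groupoids give the $C^*$-algebras $U$, $S$ and $A$. The classes of $R_u$ are the path components of $\Omega$. The definition of $R_s$, in contrast, uses $\omega$.

\begin{defn}
The expansion $L$ is \emph{totally non-Pisot} if each of its eigenvalues has a Galois conjugate of modulus greater than one that is not an eigenvalue of $L$.
\end{defn}

For $L=\lambda I$ this says that $\lambda$ is neither a Pisot nor a Salem number. The proofs use only a weaker cohomological property of $\Omega$, which we call \emph{roughness} (Definition \ref{d:rough} and Proposition \ref{p:rough}).

\begin{thm}[Stable-unstable relationship]\label{t:SU}
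Let $\Omega$ be rough, for instance with totally non-Pisot expansion, and let $\Omega'$ be any self-affine tiling space. Every homotopy equivalence $\Omega\to\Omega'$ is homotopic to a homeomorphism $h$ such that
\begin{itemize}
\item $h\omega^nh^{-1}$ commutes with $\omega'^n$ for some $n\ge1$;
\item $h$ induces isomorphisms of topological groupoids $R_s\cong R_s'$, $R_u\cong R_u'$ and $R_a\cong R_a'$.
\end{itemize}
\end{thm}

In particular $R_u\cong R_u'$ implies $R_s\cong R_s'$. The algebra $A$ and, by \cite{MRW}, the Morita class of $S$ are homotopy invariants of $\Omega$.

Let $G$ be the group of homotopy classes of homotopy equivalences of $\Omega$. For rough $\Omega$, Theorem \ref{t:SU} identifies it with the mapping class group, that is, the group of homeomorphisms modulo homotopy.

A product of two tilings has independent substitutions, one for each factor, so products must be treated separately. A \emph{shear} is a sublinear change of the shapes of the tiles that is compatible with a power of $\omega$ (Definition \ref{d:shear}). We say that $\Omega$ \emph{splits} if, after a shear, there are nonzero subspaces with $\R^d=E_1\oplus E_2$ and continuous maps $\varphi_1,\varphi_2$ from $\Omega$ to metric spaces, depending only on a bounded patch around the origin, such that
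$$\{v\mid \varphi_i(T-v)=\varphi_i(T)\text{ for all }T\}=E_i,\qquad i=1,2.$$
Thus a product of two aperiodic patterns of lower dimension can be read off locally.

\begin{thm}[Mapping class group]\label{t:MCG}
If $\Omega$ is rough, then $G$ has a subgroup of finite index isomorphic to $\Z^r$, with $1\le r\le d$. If $\Omega$ does not split, then $r=1$.
\end{thm}

Call $h:\Omega\to\Omega'$ \emph{affine} if $h(T-x)=hT-\rho x$ for a linear map $\rho$.

\begin{thm}[Uniqueness of the substitution]\label{t:unique}
Let $\Omega$ be rough with $r=1$. Every homotopy equivalence $\Omega\to\Omega'$ is homotopic to a homeomorphism $h$ with
$$h\omega^n=\omega'^mh\qquad\text{for some }m,n\ge1.$$
The map $h$ is a shear followed by an affine homeomorphism, and $L^n$ is similar to $L'^m$.
\end{thm}

The last theorem has no non-Pisot hypothesis. Call $L$ \emph{totally irreducible} if its eigenvalues are Galois conjugates of one another and every $L^n$, $n\geq 1$, has $d$ distinct eigenvalues.

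\begin{thm}[Affine rigidity]\label{t:affine}
If $L$ is totally irreducible, then every homotopy equivalence from $\Omega$ to a self-affine tiling space is homotopic to an affine homeomorphism. If moreover $\Omega$ is rough, then $r=1$.
\end{thm}

For $d=1$, Barge and Swanson \cite{BS} proved that homeomorphic substitution tiling spaces have conjugate powers of their substitutions, and Schmieding and Yang \cite{SY} proved that the mapping class group is virtually cyclic. In higher dimensions the closest work is that of Kwapisz \cite{Kw}. He proved affine rigidity when both tilings are self-similar, and identified the pointed mapping class group with a discrete linear group. Cortez and Durand \cite{CD} proved that self-similar tilings with a common aperiodic tiling factor have multiplicatively dependent inflation factors. Julien and Sadun \cite{JS} showed that homeomorphisms of uniquely ergodic tiling spaces reduce to shape changes, and left the group of self-homeomorphisms for later study. To our knowledge, Theorem \ref{t:MCG} is new even for self-similar tilings. We do not treat spaces that are neither rough nor have totally irreducible expansion.

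As in \cite{Kw}, we improve a map $g$ by passing to $\omega^{-k}g\omega^k$. For a conformal expansion these maps stay bounded, since supertiles are round. In general supertiles are long and thin, and a map could turn them or bend them by much more than their width. The main step, Theorem \ref{t:bounded}, excludes this on a subgroup of finite index. Its proof uses the fluctuations of cocycles as markers. They are carried along by $g$ and have no periods, so they prevent neighbouring parts of a tiling from sliding past each other.

Section \ref{s:prelim} introduces these cocycles, and Section \ref{s:dyn} describes how maps act on them. Theorem \ref{t:MCG} is proved in Section \ref{s:mcg} and the other three theorems in Section \ref{s:SU}. The examples of Section \ref{s:ex} show that affine rigidity fails for general self-affine tilings, and that Theorem \ref{t:MCG} fails without roughness. An elementary lemma is proved in the appendix.

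\section{\textbf{Preliminaries}}\label{s:prelim}

Fix a norm on $\R^d$ with $|Lx|\ge\lambda|x|$ for some $\lambda>1$, and let $B_R$ be the closed ball of radius $R$. Two tilings \emph{agree} on a set if the same tiles meet it. They are close in the metric of $\Omega$ if they agree on a large ball after a small translation. Under our assumptions $\omega$ is a homeomorphism, and the translation action is free, minimal and uniquely ergodic \cite{AP,So1,LMS}.

We often use the following consequence of the Jordan form. The $k$-th point of a nonzero orbit of an invertible linear map has norm comparable to $k^be^{ak}$, with $a\in\R$ and $b\ge 0$ an integer. In particular, a forward orbit that is bounded along a subsequence is bounded.

\subsection{Local maps and cocycles}
A continuous function on $\Omega$ is \emph{local}, of radius $R$, if it takes equal values on tilings that agree on $B_R$. A continuous map $h:\Omega\to\Omega'$ is local if, for every $R'$, agreement of two tilings on some $B_R$ forces their images to agree on $B_{R'}$. The maps $\omega^{\pm1}$ are local, and every continuous map is homotopic to a local one \cite[Theorem 1]{RS}. Results stated for polyhedral tiles apply here after passing to Voronoi cells.

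A \emph{cocycle} is a continuous function $a$ on $\Omega\times\R^d$ with
$$a(T,x+y)=a(T,x)+a(T-x,y).$$
It satisfies $|a(T,x)|\le C(1+|x|)$ and
\begin{equation}\label{e:sym}
a(T-y,x)-a(T,x)=a(T-x,y)-a(T,y).
\end{equation}
It is local, of radius $R$, if the functions $a(\cdot,x)$, $|x|\le1$, are. The coboundary of a function $u$ is $\delta u(T,x)=u(T-x)-u(T)$.

Since $\Omega'$ is locally the product of a Cantor set and a ball, every continuous $h:\Omega\to\Omega'$ has a vector-valued cocycle $c_h$, defined by
$$h(T-x)=hT-c_h(T,x).$$
For the same reason, $h_0$ and $h_1$ are homotopic exactly when $h_1T=h_0T-u(T)$ with $u$ continuous (cf.\ \cite{JS}). A tiling cannot agree near the origin with a small nonzero translate of itself. Hence $c_h$ and $u$ are local when the maps are. We put $h^*a(T,x)=a(hT,c_h(T,x))$.

Let $H$ be the space of real local cocycles modulo coboundaries of local functions. An \emph{$R$-return} is a pair $(T,w)$ such that $T$ and $T-w$ agree on $B_R$. By \cite{KP,Sa}, $H$ is naturally $\check H^1(\Omega;\R)=H_\Z\otimes\R$. Here $H_\Z=\check H^1(\Omega;\Z)$ consists of the classes that take integer values on all $R$-returns for large $R$. The next lemma is well known for cellular substitutions \cite{AP}.

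\begin{lem}\label{l:H}
The space $H$ is finite dimensional. It contains a lattice $\Lambda$ with $\omega^*\Lambda\subset\Lambda$ and $H_\Z=\bigcup_k(\omega^*)^{-k}\Lambda$.
\end{lem}

\begin{proof}
Let $\Xi$ be the set of tilings that agree with a fixed tiling on $B_R$. If a local cocycle $a$ vanishes on all returns from $\Xi$ to $\Xi$, then $a=\delta u$, where $u(T)=-a(T,x)$ for any $x$ with $T-x\in\Xi$. By minimality such returns are concatenations of returns of bounded length. By finite local complexity, the class of a cocycle of radius $R$ is therefore determined linearly by its values on finitely many $R$-returns.

The map $\omega^*$ is invertible on $H$ and reduces a radius $R$ to at most $R/\lambda+C$. So for a fixed $R_0$, every class is moved by a power of $\omega^*$ into the finite dimensional space of classes of radius $R_0$. Hence this space is $H$. For $\Lambda$ take the classes of cocycles of radius $R_0$ that are integral on $R_0$-returns.
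\end{proof}

In particular the eigenvalues of $\omega^*$ are algebraic integers. The \emph{mean} of a cocycle is the linear map $x\mapsto\int a(T,x)\,dT$, where $dT$ is the invariant probability measure. Linear maps are themselves cocycles. So $H=(\R^d)^*\oplus N$, where $N$ consists of the classes of mean zero, and both summands are $\omega^*$-invariant.

\begin{lem}\label{l:sub}
If $a$ has mean zero, then $\sup_T|a(T,x)|=o(|x|)$.
\end{lem}

\begin{proof}
Put $n=\lceil|x|\rceil$ and $v=x/n$. Average $a(T-y,x)=\sum_{j<n}a(T-y-jv,v)$ over $|y|\le\eps|x|$. By Eq.~\eqref{e:sym} the result is within $C(1+\eps|x|)$ of $a(T,x)$. It is $o(n)$ by unique ergodicity, because the functions $a(\cdot,v)$, $|v|\le1$, form a compact set.
\end{proof}

\subsection{Canonical cocycles}
Write $H=H^+\oplus H^\le$, according to whether the eigenvalues of $\omega^*$ have modulus $>1$ or $\le1$. Let $H^-\subset H^\le$ correspond to modulus $<1$. Versions of the following construction appear in \cite{KS,Bu,BuSo}, and part (c) is due to Clark and Sadun \cite{CS}.

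\begin{lem}\label{l:can}
\begin{itemize}
\item[(a)] There is a unique linear choice of local representatives $a^+$ of the classes $a\in H^+$ such that $\omega^*(a^+)=(\omega^*a)^+$.
\item[(b)] Cocycles with class in $H^\le$ are $O(\ell(x))$, where $\ell(x)=\log^p(2+|x|)$ and $p=\dim H$.
\item[(c)] A local cocycle is bounded if and only if its class lies in $H^-$.
\item[(d)] If $E$ is an $L$-invariant subspace and $a^+$ does not vanish on $\Omega\times E$, then its supremum over $\Omega\times(E\cap B_R)$ grows at least like a positive power of $R$.
\end{itemize}
\end{lem}

\begin{proof}
Choose representatives $s(a)$ linearly in $a$, and local functions $u_a$, linear in $a$, with $\omega^*s(a)=s(\omega^*a)+\delta u_a$. Then
\begin{equation}\label{e:iter}
\omega^{*k}s(a)=s(\omega^{*k}a)+\delta\sum_{j<k}u_{\omega^{*j}a}\circ\omega^{k-1-j}.
\end{equation}
For $a\in H^+$, apply this to $(\omega^*)^{-k}a$ and let $k\to\infty$. The series converges uniformly and its terms have bounded radius, so the limit $a^+$ is a local representative of $a$. The difference of two equivariant choices is a bounded cocycle, linear in $a$, whose supremum is unchanged when $a$ is replaced by $(\omega^*)^{-k}a$. So it vanishes, which proves (a).

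Write $x=L^kx'$ with $|x'|\le1$ and $k=O(\log(2+|x|))$. Then Eq.~\eqref{e:iter} gives (b), and shows that classes in $H^-$ are bounded. Conversely, a bounded cocycle $a$ equals $\delta u$ with $u$ continuous, by the Gottschalk--Hedlund theorem. Then $\omega^{*k}a\to0$ on every return, so the class of $\omega^{*k}a$ tends to zero by the proof of Lemma \ref{l:H}.

Finally, the restrictions of the cocycles $a^+$ to $\Omega\times E$ form a quotient of $H^+$, normed by the supremum over $\Omega\times(E\cap B_1)$. The map $\omega^*$ expands this quotient, which gives (d).
\end{proof}

We call the cocycles $a^+$, and vector-valued cocycles with such components, \emph{canonical}. Linear maps are canonical, and replacing $\omega$ by a power does not change the notion. Put $N^+=N\cap H^+$, so that $N=N^+\oplus H^\le$. Let $W$ be the dual of $N^+$, and define
$$F:\Omega\times\R^d\to W,\qquad F(T,x)(a)=a^+(T,x).$$
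This is a local cocycle of mean zero, and
\begin{equation}\label{e:F}
F(\omega T,Lx)=MF(T,x)
\end{equation}
for an expanding linear map $M$. We norm $W$ so that $|Mw|\ge\mu|w|$ with $\mu>1$.

\begin{lem}\label{l:small}
For every $\eps>0$ there is $\eta>0$ with the following property. If $|x|\le\eta$ and $T,T'\in\Omega$, then $F(T-y,x)=F(T',x)$ for some $|y|\le\eps$.
\end{lem}

\begin{proof}
Let $R$ be a radius of $F$. If $|L^jx|\le1$, then by Eq.~\eqref{e:F} the value $F(T,x)$ depends only on the patch of $\omega^jT$ on $B_R$. By minimality, $\omega^jT-y'$ agrees with $\omega^jT'$ on $B_R$ for some $y'$ of uniformly bounded length. Take $j$ large and $y=L^{-j}y'$.
\end{proof}

\subsection{Roughness and shears}
Let $N_1\subset N^+$ be invariant under some $\omega^{*n}$. Its \emph{null space} is
$$Z(N_1)=\{x\mid a^+(T,x)=0\text{ for all }T\in\Omega,\ a\in N_1\}.$$
This is a closed subgroup of $\R^d$ invariant under the contraction $L^{-n}$, so it is a linear subspace. For $a\in N_1$, the value $a^+(T,x)$ does not change when $T$ or $x$ is translated by a vector of $Z(N_1)$.

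\begin{defn}\label{d:rough}
The space $\Omega$ is \emph{rough} if $Z(N^+)=0$.
\end{defn}

\begin{lem}\label{l:return}
If $Z(N_1)\ne0$, then for every $R$ there is an $R$-return $(T,w)$ with $0\ne w\in Z(N_1)$.
\end{lem}

\begin{proof}
We may take $R$ larger than the radius of $F$. Translate a tiling by the multiples of a unit vector of $Z(N_1)$. By compactness we get an $R$-return $(T,w)$ with $w=z+t$, where $z\in Z(N_1)$, $|z|\ge1$, and $t$ is as small as we wish. For $a\in N_1$ and $|x|\le1$ we have $a^+(T,x)=a^+(T-w,x)=a^+(T-t,x)$. So $a^+(T-x,t)=a^+(T,t)$ by Eq.~\eqref{e:sym}. By Lemma \ref{l:small} the function $a^+(\cdot,t)$ is constant, and hence equal to its mean $0$. Thus $t\in Z(N_1)$.
\end{proof}

For large $R$, an $R$-return defines a rational linear form on $H$, by evaluating representatives of a fixed integral basis. On $H^+$ this form is given by evaluating canonical cocycles, since the two kinds of representatives differ by coboundaries of functions of bounded radius.

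\begin{pro}\label{p:rough}
If $L$ is totally non-Pisot, then $\Omega$ is rough.
\end{pro}

\begin{proof}
Otherwise Lemma \ref{l:return} gives a rational form on $H$ that vanishes on $N^+$ but not on $(\R^d)^*$. It is nonzero on the generalized eigenspace in $H\otimes\C$ of some eigenvalue $\alpha$ of $L$, and hence on that of every conjugate of $\alpha$. By hypothesis one of these eigenspaces lies in $N^+\otimes\C$, a contradiction.
\end{proof}

Let $V_m\subset\R^d$ be the sum of the generalized eigenspaces of $L$ with eigenvalues of modulus $m$. Define $V_{\le m}$ and $V_{>m}$ similarly.

\begin{lem}\label{l:slow}
Let $m>1$, and let $N_1$ be the part of $N^+$ with eigenvalues of modulus at least $m$. Then $V_{\le m}\subset Z(N_1)$.
\end{lem}

\begin{proof}
Otherwise there is $x\notin Z(N_1)$ with $L^kx=O(m^k)$ modulo $Z(N_1)$. Let $F_1$ be the restriction of $F$ to $N_1$. By Lemma \ref{l:sub}, $M^kF_1(T,x)=F_1(\omega^kT,L^kx)=o(m^k)$. This forces $F_1(T,x)=0$ for all $T$, a contradiction.
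\end{proof}

\begin{defn}\label{d:shear}
A \emph{shear} is a family of maps $x\mapsto x+f(T,x)$, where $f$ is a canonical $\R^d$-valued cocycle of mean zero with $f(\omega^nT,L^nx)=L^nf(T,x)$ for some $n\ge1$.
\end{defn}

By Lemma \ref{l:slow}, the $V_m$-component of $f(T,x)$ depends only on the $V_{>m}$-component of $x$. So each of these maps is triangular, and is a homeomorphism of $\R^d$. Apply it to the tiles of $T$, after labelling each tile by a large patch around it. This gives a self-affine tiling space with expansion $L^n$. It is identified with $\Omega$ by a homeomorphism that preserves $\omega^n$, local and canonical cocycles, and $N$. It is rough if $\Omega$ is, since $f$ vanishes wherever $F$ does.

\section{\textbf{Dynamics}}\label{s:dyn}

\subsection{Maps and their renormalizations}
Let $h:\Omega\to\Omega'$ be local, and let $\rho(h)$ be the mean of $c_h$. By Lemma \ref{l:sub}, $c_h(T,x)=\rho(h)x+o(|x|)$. So $\rho$ is multiplicative and homotopy invariant. The subspaces $N$, $H^\le$ and $H^-$ consist of the sublinear, the polylogarithmic and the bounded classes, so $h^*$ respects all three.

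If $h$ is a homotopy equivalence, then $\rho(h)$ is invertible. By a degree argument each map $c_h(T,\cdot)$ is then onto, and by minimality $h$ is onto.

We represent elements $g\in G$ by local maps. By Lemma \ref{l:can} there are linear maps $\Sigma_g:W\to\R^d$ and $J_g\in GL(W)$ with
\begin{align}
c_g(T,x)&=c_g^+(T,x)+O(\ell(x)),\qquad c_g^+(T,x):=\rho(g)x+\Sigma_gF(T,x),\label{e:c}\\
F(gT,c_g(T,x))&=J_gF(T,x)+O(\ell(x)).\label{e:J}
\end{align}
The map $g\mapsto J_g$ is a homomorphism. Put $g_k=\omega^{-k}g\omega^k$. Then $c_{g_k}(T,x)=L^{-k}c_g(\omega^kT,L^kx)$, and the same formula holds for $c^+_{g_k}$. Hence, for every $C$,
\begin{equation}\label{e:err}
c_{g_k}-c^+_{g_k}\to0\quad\text{uniformly on }\Omega\times B_{e^{Ck}}\text{ as }k\to\infty.
\end{equation}
We norm cocycles by their supremum over $\Omega\times B_1$. Canonical $\R^d$-valued cocycles form a finite dimensional space, so bounded sets of them are equicontinuous. The counting argument in the next lemma goes back to Durand \cite{Du}.

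\begin{lem}[Finiteness]\label{l:finite}
For every $C$, only finitely many $g\in G$ satisfy $\|c^+_{g_k}\|\le C$ and $\|c^+_{g_k^{-1}}\|\le C$ for all large $k$.
\end{lem}

\begin{proof}
Let $\eps>0$. We claim that there is $\eta=\eta(C,\eps)$ such that, for each such $g$ and all large $k$, the map $g_k$ sends $\eta$-close tilings to $\eps$-close tilings. For small translations this follows from Eq.~\eqref{e:err} and equicontinuity.

Now let $R'$ be given, and let $g'$ be a local homotopy inverse of $g$. Since $g'g$ moves tilings by bounded vectors,
$$c_{g'_k}(g_kT,c_{g_k}(T,x))=x+o(1)$$
uniformly. So there is $R=R(C,R')$ such that $c_{g_k}(T,B_{R-1})\supset B_{R'}$ for large $k$. Suppose that $T$ and $T'$ agree on $B_R$. Then $\omega^kT$ and $\omega^kT'$ agree on $L^kB_R$. By locality of $g$, their images under $g$ agree on $c_g(\omega^kT,L^kB_{R-1})\supset L^kB_{R'}$ for large $k$. By locality of $\omega^{-1}$, the tilings $g_kT$ and $g_kT'$ agree on $B_{R'-R_1}$, where $R_1$ is the sum of a geometric series and depends only on $\Omega$. This proves the claim.

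By compactness, the maps with the claimed property fall into a bounded number of classes, each consisting of maps that are uniformly $3\eps$-close to one another. For small $\eps$, two such homotopy equivalences $f,f'$ are homotopic. Indeed, after translating $fT$ by a small vector that depends continuously on $T$, the tilings $fT$ and $f'T$ agree on $B_1$ for all $T$. Then $c_f=c_{f'}$ for small $x$, hence for all $x$. Since $c_f(T,\cdot)$ is onto, $f=f'$.

Given finitely many elements $g$ as in the statement, use one large $k$ for all of them. As $g\mapsto g_k$ is injective on $G$, their number is at most the number of classes.
\end{proof}

Call a local map \emph{exact} if it pulls canonical cocycles back to canonical cocycles. An exact map homotopic to the identity has cocycle $x$, so it is a translation. Hence an exact map with an exact homotopy inverse is a homeomorphism with local inverse.

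\begin{lem}\label{l:exact}
Let $\psi:\Omega\to\Omega$ be exact. Suppose that $h:\Omega\to\Omega'$ satisfies $h^*H'^+\subset H^+$ and that $h\psi$ is homotopic to $\omega'^mh$, where $m\ge1$. Then $h$ is homotopic to an exact map for which $h\psi=\omega'^mh$.
\end{lem}

\begin{proof}
Take $h$ local. The components of $c_h$ have classes in $H^+$, so after translating $hT$ by a local function of $T$ we may assume that $c_h$ is canonical. The cocycles of $h\psi$ and $\omega'^mh$ are then canonical and cohomologous, hence equal. By minimality the two maps differ by a constant translation. Since $L'^m-I$ is invertible, a constant translation of $h$ makes them equal.

For $a\in H'^+$ let $D(a)=h^*(a^+)-(h^*a)^+$. This is a bounded cocycle, linear in $a$, and $D(\omega'^{*m}a)=\psi^*D(a)$. Therefore $\sup|D(a)|\le\sup|D((\omega'^*)^{-mk}a)|\to0$.
\end{proof}

In particular, if $g\in G$ commutes with $\omega^n$, then $g$ is represented by an exact homeomorphism that commutes with $\omega^n$. For this representative the error terms in Eq.~\eqref{e:c} and Eq.~\eqref{e:J} vanish.

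\subsection{Profiles}
From here to the end of Section \ref{s:mcg}, $\Omega$ is rough. For an $L$-invariant subspace $E\ne0$, put
$$W_E=\operatorname{span}F(\Omega\times E),\qquad t_k=\|M^k|_{W_E}\|,\qquad W_E^o=\{w\in W_E\mid M^kw=o(t_k)\}.$$
By roughness $W_E\ne0$. By the Jordan form $W_E^o\neq W_E$, and every limit point of $M^k|_{W_E}/t_k$ has kernel exactly $W_E^o$. Also $t_{k+j}\ge\mu^jt_k$.

\begin{defn}
The \emph{profile} of $T$ along $E$ is the function
$$q(T):E\to W_E/W_E^o,\qquad q(T)(y)=F(T,y)+W_E^o.$$
\end{defn}

Profiles are given the topology of uniform convergence on compact sets. Let $Z$ be the set of $y\in E$ with $q(T)(y)=0$ for all $T$. It is a closed subgroup with $LZ=Z$, hence a subspace, and $Z\ne E$. The value $q(T)(y)$ does not change when $T$ or $y$ is translated by a vector of $Z$.

For $v\in E$ the profile $q(T-v)=q(T)(\cdot+v)-q(T)(v)$ is determined by $q(T)$. If it equals $q(T)$, we say that \emph{$v$ fixes} this profile. In that case $q(T)(nv)=nq(T)(v)$ for all $n$, so $q(T)(v)=0$ by Lemma \ref{l:sub}. Hence
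\begin{equation}\label{e:period}
\text{a vector of $E$ that fixes every profile lies in $Z$.}
\end{equation}
Starting from $\R^d$ and passing repeatedly from $E$ to $Z$, we obtain an $L$-invariant flag
$$\R^d=Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_s=0.$$
Let $q_i$ be the profile along $Z_i$. In the next two lemmas $E=Z_i$, $Z=Z_{i+1}$ and $q=q_i$. We write $\|y\|_F=\sup_T|F(T,y)|$, which is a subadditive function of $y$.

\begin{lem}\label{l:shape}
Let $y_k\in E$, where $k\to\infty$ along a sequence. If $\|y_k\|_F=O(t_k)$, then $L^{-k}y_k$ is bounded modulo $Z$. If $\|y_k\|_F=o(t_k)$, then $L^{-k}y_k\to0$ modulo $Z$.
\end{lem}

\begin{proof}
Suppose that either statement fails. Along a subsequence we can choose $m=m(k)\ge k$ such that $\|y_k\|_F=o(t_m)$ and $y_k'=L^{-m}y_k$ converges modulo $Z$ to some $v\notin Z$. For $T\in\Omega$ and $u\in E$, the vectors
$$w_k=F(T-y_k',u)-F(T,u)=F(T-u,y_k')-F(T,y_k')$$
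are bounded in $W_E$, and $|M^mw_k|\le2\|y_k\|_F=o(t_m)$. So $w_k\to0$ modulo $W_E^o$. This gives $q(T-v)=q(T)$, contradicting \eqref{e:period}.
\end{proof}

\begin{lem}[No sliding]\label{l:slide}
Let $h_n:\Omega\to\Omega$ be continuous and onto, and let $\sigma_n$ be canonical cocycles with $\|c_{h_n}-\sigma_n\|\to0$. Suppose that $q\circ h_n$ converges uniformly. If $\sigma_n$ is bounded modulo $E$, then it is bounded modulo $Z$.
\end{lem}

\begin{proof}
The limit $Q$ of $q\circ h_n$ is continuous, and $Q(\Omega)=q(\Omega)$. Suppose that $\sigma_n$ is unbounded modulo $Z$. For every $\eta>0$, the supremum over $\Omega\times B_\eta$ is an equivalent norm on canonical cocycles. So along a subsequence there are $T_n$ and $x_n\to0$ such that $\sigma_n(T_n,x_n)$ has distance one from $Z$ and converges modulo $Z$ to a vector $v$. By equicontinuity modulo $E$, we have $v\in E$.

Let $T\in\Omega$. By Lemma \ref{l:small} there are $T_n'\to T$ with $\sigma_n(T_n',x_n)=\sigma_n(T_n,x_n)$. The tilings $h_nT_n'$ and $h_n(T_n'-x_n)$ differ by a translation that tends to $v$ modulo $Z$, and the profiles of both tend to $Q(T)$. So $v$ fixes $Q(T)$. As $T$ is arbitrary, this contradicts \eqref{e:period}.
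\end{proof}

\section{\textbf{Mapping class group}}\label{s:mcg}

\subsection{Bounded renormalization}

\begin{thm}\label{t:bounded}
For $0\le i\le s$ there is a subgroup $G_i$ of finite index in $G$ such that every $g\in G_i$ satisfies
\begin{itemize}
\item[(a)] the sequence $(c^+_{g_k})_{k\ge0}$ is bounded modulo $Z_i$;
\item[(b)] $c_g^+(\Omega\times Z_i)\subset Z_i$.
\end{itemize}
\end{thm}

\begin{proof}
Take $G_0=G$. Assume that $G_i$ has been found, and put $E=Z_i$, $Z=Z_{i+1}$, $q=q_i$ and $t_k=\|M^k|_{W_E}\|$. Taking means in (b) gives $\rho(g)E=E$ for $g\in G_i$. We construct $G_{i+1}\subset G_i$ in three steps.

\emph{Step 1: a rescaling of $E$ that every $g\in G_i$ respects.}
For $i\le j<s$ choose a complement $E_j$ of $Z_{j+1}$ in $Z_j$. Given $k$, let $k_j$ be the least integer with $\|M^{k_j}|_{W_{Z_j}}\|\ge t_k$. These norms are comparable to $t_k$. We have $k_i=k$ and $k_j=O(k)$. Moreover $k_{j+1}-k_j\to\infty$, because $W_{Z_{j+1}}\subset W^o_{Z_j}$.

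Let $D_k:E\to E$ be the linear map that equals $L^{k_j}$ on $E_j$. It is triangular with respect to the flag, hence invertible. For $y_k\in E$ we have
\begin{equation}\label{e:D}
\|y_k\|_F=O(t_k)\iff D_k^{-1}y_k\text{ is bounded}.
\end{equation}
The implication from right to left follows from Eq.~\eqref{e:F} and subadditivity. For the converse, Lemma \ref{l:shape} writes $y_k=L^{k}u_k+y_k'$, with $u_k\in E_i$ bounded and $y_k'\in Z_{i+1}$. Then $\|y_k'\|_F=O(t_k)$, and we repeat the argument along the flag.

Let $g\in G_i$, and let $y$ range over a bounded subset of $E$. Since $|D_ky|\le e^{Ck}$, we have $\ell(D_ky)=o(t_k)$. By Eq.~\eqref{e:c}, the vector $c_g(T,D_ky)-\rho(g)D_ky$ has length $O(t_k)$. By Lemma \ref{l:sub}, $F$ is $o(t_k)$ on such vectors. So Eq.~\eqref{e:J} gives
\begin{equation}\label{e:transport}
F(gT,\rho(g)D_ky)=J_gF(T,D_ky)+o(t_k),
\end{equation}
uniformly in $T$ and $y$. Since $g$ is onto, Eq.~\eqref{e:D} shows that $D_k^{-1}\rho(g)D_k$ is bounded.

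The maps $\rho(g)|_E$ span a finite dimensional space. We may therefore restrict $k$ to one subsequence along which $D_k^{-1}\rho(g)D_k$ converges for every $g\in G_i$. The limits $\gamma(g)$ form a representation of $G_i$ on $E$. We may also assume that each $M^{k_j}|_{W_{Z_j}}/t_k$ converges. Its limit induces an injective map $P_j:W_{Z_j}/W^o_{Z_j}\to W$.

\emph{Step 2: a subgroup of finite index carries profiles to profiles.}
Put $f_k(T)(y)=F(T,D_ky)/t_k$. Write $y=\sum_jy_j$ with $y_j\in E_j$. The cocycle identity gives
$$F(T,D_ky)=\sum_jM^{k_j}F\Big(\omega^{-k_j}T-\sum_{l<j}L^{k_l-k_j}y_l,\ y_j\Big).$$
The inner sums tend to zero. So, uniformly in $T$ and for bounded $y$,
\begin{equation}\label{e:sum}
f_k(T)(y)=\sum_jP_j\,q_j(\omega^{-k_j}T)(y_j)+o(1).
\end{equation}
Let $\K$ be the set of limit points of all sequences $f_k(T_k)$. Every $f\in\K$ has the form $\sum_jP_jq_j(T^{(j)})(y_j)$, and any one of the tilings $T^{(j)}$ can be prescribed. In particular $f$ is sublinear.

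Suppose that $v$ is a period of every $f\in\K$. The increment by $v_j$ of the $j$-th summand is then constant, and hence zero by sublinearity. So $v_j\in E_j\cap Z_{j+1}=0$ for all $j$. Thus Lemma \ref{l:add} applies to $\K$.

By Eq.~\eqref{e:transport},
\begin{equation}\label{e:gamma}
f_k(gT)\circ\gamma(g)=J_gf_k(T)+o(1).
\end{equation}
Hence $\K\circ\gamma(g)=J_g\K$, and $\gamma(G_i)$ permutes the finitely many additive decompositions of $E$. Let $G_{i+1}$ be the stabilizer of the decomposition $E=E_i\oplus Z$.

Let $g\in G_{i+1}$. Apply Eq.~\eqref{e:sum} and Eq.~\eqref{e:gamma} to the tiling $\omega^kT$ and to $u\in E_i$. This gives
$$P_i\,q(g_kT)(\gamma(g)u)=J_gP_i\,q(T)(u)+o(1).$$
So along our subsequence $q\circ g_k$ converges uniformly to a continuous map $Q$, and $Q(T)$ depends only on $q(T)$. By Eq.~\eqref{e:err} and Lemma \ref{l:slide}, $c^+_{g_k}$ is bounded modulo $Z$ along the subsequence. These cocycles form an orbit of a linear map, so (a) holds for $i+1$.

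\emph{Step 3: the direction $Z$ is preserved.}
Suppose that (b) fails for $i+1$ and some $g\in G_{i+1}$. Write $\sigma_k=c^+_{g_k}$. By Lemma \ref{l:can}(d) and continuity, there are $T_k\in\Omega$ and $z_k\in Z$, with $|z_k|\le e^{Ck}$, such that $\sigma_k(T_k,z_k)$ has distance one from $Z$. These vectors lie in $E$, by (b) for $i$. Along a further subsequence, $T_k\to T$ and $\sigma_k(T_k,z_k)\to v$ modulo $Z$, with $v\in E\setminus Z$.

Fix $x\in\R^d$. Then
$$\sigma_k(T_k-x,z_k)-\sigma_k(T_k,z_k)=L^{-k}y_k,\qquad y_k=\Sigma_gM^kw_k\in E,$$
where $w_k=F(T_k-x,z_k)-F(T_k,z_k)$. The vectors $w_k$ lie in $W_E$ and are bounded by Eq.~\eqref{e:sym}. So $|y_k|=O(t_k)$, and $\|y_k\|_F=o(t_k)$ by Lemma \ref{l:sub}. By Lemma \ref{l:shape}, $\sigma_k(T_k-x,z_k)\to v$ modulo $Z$ as well.

By Eq.~\eqref{e:err}, the tilings $g_k(T_k-x)$ and $g_k(T_k-x-z_k)$ therefore differ by a translation that tends to $v$ modulo $Z$. Since $Q$ is invariant under translation by $Z$, the profiles of both tend to $Q(T-x)$. So $v$ fixes $Q(T-x)$ for every $x$. By minimality it fixes every element of $Q(\Omega)=q(\Omega)$. This contradicts \eqref{e:period}.
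\end{proof}

\begin{cor}\label{c:central}
The kernel $K$ of the action of $G$ on $H$ is finite, and some power $\omega^n$ is central in $G_s$.
\end{cor}

\begin{proof}
For $g\in K$ we have $c^+_{g_k}(T,x)=x$, so $K$ is finite by Lemma \ref{l:finite}. Let $g\in G_s$. Since $Z_s=0$, the elements $g_j$, $j\ge0$, satisfy the hypothesis of Lemma \ref{l:finite} with a common $C$. Two of them coincide, so $g$ commutes with a power of $\omega$.

The image of $G_s$ spans a finite dimensional space of endomorphisms of $H$. So one power $\omega^n\in G_s$ commutes with all of $G_s$ modulo $K$. Conjugation by $\omega^n$ then permutes each coset $gK$, and we replace $n$ by $n\,|K|!$.
\end{proof}

\subsection{The rank}

\begin{pro}\label{p:rank}
The group $G$ is virtually $\Z^r$, with $1\le r\le d$.
\end{pro}

\begin{proof}
Represent $g\in G_s$ by an exact homeomorphism, and let $E=Z_i$, $Z=Z_{i+1}$, $q=q_i$. For $u\in E$ and $k$ a multiple of $n$, commutation with $\omega^k$ gives
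$$c_g(T,u)-\rho(g)u=L^{-k}\Sigma_gM^kF(T,u).$$
As in Step 3 above, the right side tends to zero modulo $Z$. So the left side lies in $Z$. The map $J_g$ preserves $W_E$ and commutes with $M^n$, so it preserves $W_E^o$. Hence
\begin{equation}\label{e:exactq}
q(gT)(\rho(g)u)=J_g\,q(T)(u),\qquad u\in E/Z.
\end{equation}
The function $\pi(u)=\sup_T|q(T)(u)|$ on $E/Z$ is continuous, sublinear, and positive away from $0$. By Eq.~\eqref{e:F} it tends to infinity with $|u|$. Also
\begin{equation}\label{e:pi}
\pi(\rho(g)u)=\sup_T|J_g\,q(T)(u)|.
\end{equation}

Apply Lemma \ref{l:add} to the family $q_i(\Omega)$ on each $Z_i/Z_{i+1}$. By Eq.~\eqref{e:exactq}, a subgroup $G_*$ of finite index in $G_s$ preserves all the atoms $Y$, of which there are at most $d$. Define a homomorphism on $G_*$ by
$$\chi(g)=\big(\log|\det\rho(g)|_Y|\big)_Y.$$

\emph{Claim 1. On each atom, the eigenvalues of $\rho(g)$ lie all inside, all on, or all outside the unit circle.}
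Write $E/Z=E'\oplus E''$, where $E'$ corresponds to the eigenvalues inside the circle. By Eq.~\eqref{e:pi} for positive powers of $g$, profiles take $E'$ into the contracting subspace of $J_g$. On $E''$ the negative powers of $\rho(g)$ grow at most polynomially, so profiles take $E''$ into the complementary spectral subspace of $J_g$. By Eq.~\eqref{e:sym}, for $u'\in E'$ and $u''\in E''$ the difference $q(T-u')(u'')-q(T)(u'')$ lies in both subspaces, and so vanishes. The decomposition is therefore additive, and $E'$ is a sum of atoms. The same argument for $g^{-1}$ proves the claim.

\emph{Claim 2. If $\Gamma\subset G_*$ is free abelian of finite rank, then $\chi$ is injective on $\Gamma\otimes\R$.}
After passing to a subgroup of finite index, the actions of $\Gamma$ on the atoms and on the spaces $W_E/W_E^o$ extend to representations of $\Gamma\otimes\R$. Suppose that $\chi(\xi)=0$ with $\xi\ne0$. Choose $h_j\in\Gamma$, $j\in\Z$, with $h_j-j\xi$ bounded.

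On an atom, the logarithms of the moduli of the eigenvalues are linear forms on $\Gamma\otimes\R$. By Claim 1 they have equal signs at every point of $\Gamma$. So they are positively proportional, and they all vanish at $\xi$.

Suppose that the one-parameter group of $\xi$ is unbounded on $E/Z$. Then it has a Jordan block, and $|\rho(h_j)u|$ is comparable to $j$ as $j\to\infty$ for some $u$. So $\pi(\rho(h_j)u)$ is unbounded and $o(j)$. But the right side of Eq.~\eqref{e:pi} is comparable to $j^be^{aj}$ with $b$ an integer, a contradiction.

Thus $\rho(h_j)^{\pm1}$ is bounded on $E/Z$. By Eq.~\eqref{e:pi}, $J_{h_j}$ is bounded on $W_E/W_E^o$. By Eq.~\eqref{e:exactq}, every subsequence of $q\circ h_j$ has a uniformly convergent subsequence. Applying Lemma \ref{l:slide} successively along the flag, we find that the cocycles $c_{h_j}$ are bounded. The same holds for the inverses. Since every $h_j$ commutes with $\omega^n$, Lemma \ref{l:finite} shows that the set of all $h_j$ is finite. This is absurd, and the claim follows.

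By Claim 2 the kernel of $\chi$ is a torsion group. Torsion groups of rational matrices are finite, and so is $K$. Hence $\ker\chi$ is finite, and any two elements of $G_*$ have commuting powers. Claim 2 now shows that $\chi(G_*)$ has rank $r\le d$. Choose $\Gamma\cong\Z^r$ in $G_*$. Every $g\in G_*$ has a positive power in $\Gamma$.

It remains to see that $\chi(G_*)$ is discrete. By Claim 2, the eigenvalues of $g^*$ on $H$ have logarithmic Weil height $O(|\chi(g)|)$ for $g\in\Gamma$. By homogeneity the same holds for all $g\in G_*$. These eigenvalues have bounded degree and include those of $\rho(g)$. By Northcott's theorem, $\chi$ takes finitely many values in each bounded set. So $\Gamma$ has finite index. Finally $r\ge1$, because $|\det\rho(\omega)|>1$.
\end{proof}

\subsection{Higher rank}
The next proposition completes the proof of Theorem \ref{t:MCG}.

\begin{pro}\label{p:split}
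Suppose that $r\ge2$. After a shear there are $n\ge1$ and an $\omega^{*n}$-invariant decomposition $N^+=N_1\oplus N_2$ such that $Z(N_1)$ and $Z(N_2)$ are nonzero and complementary in $\R^d$. In particular $\Omega$ splits.
\end{pro}

\begin{proof}
Take $n$ with $\omega^n\in\Gamma$. The logarithms of the moduli of the eigenvalues of $\Gamma$ on $H^+$ are linear forms, and they are nonzero because they are positive at $\omega^n$. Since $r\ge2$, there is $g\in\Gamma$ at which none of them vanishes and for which $\chi(g)$ has coordinates of both signs. Take $g$ exact.

Write $H^+=H_1\oplus H_2$, $N^+=N_1\oplus N_2$ and $\R^d=E_1\oplus E_2$. In each case the first summand is contracted and the second is expanded, by $g^*$ or by $\rho(g)$. All summands are invariant under the action of $\omega^n$, and $E_1,E_2\ne0$.

Replace each linear class in $E_i^*$ by its projection to $H_i$. The mean maps $H_i$ into $E_i^*$, so this changes the class by an element of $N^+$. The replacement commutes with $\omega^{*n}$, so it is a shear. After performing it, $H_i=E_i^*\oplus N_i$.

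Let $T\in\Omega$ and $x\in E_1$. We show that $a^+(T,x)=0$ for all $a\in H_2$, by descending induction on the modulus $m$ of the eigenvalues of $\omega^*$ involved in $a$. For $a\in E_2^*$ this is clear. Put $x_j=c_{g^j}(T,x)$. By exactness,
$$a^+(g^jT,x_j)=(g^{*j}a)^+(T,x).$$
By the induction hypothesis this tends to zero for every class of modulus greater than $m$. In particular the $V_{>m}$-component of $x_j$ tends to zero. By Lemma \ref{l:slow}, the left side then tends to zero for every $a\in N_2$ of modulus $m$. These classes form a subspace that $g^*$ preserves and expands, so they all vanish at $(T,x)$.

Thus $E_1\subset Z(N_2)$. Using $g^{-1}$ we get $E_2\subset Z(N_1)$. By roughness the two null spaces meet only in $0$, so both inclusions are equalities.

Let $\varphi_1(T)$ be the function $(a,x)\mapsto a^+(T,x)$ on $N_2\times B_1$, and define $\varphi_2$ likewise from $N_1$. By Eq.~\eqref{e:sym} and minimality, $v$ is a period of $\varphi_1$ exactly when each $a^+(\cdot,v)$, $a\in N_2$, is constant. These constants are zero, so the periods form $Z(N_2)=E_1$. The same argument applies to $\varphi_2$.
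\end{proof}

\section{\textbf{Stable-Unstable relationship}}\label{s:SU}

Let $h:\Omega\to\Omega'$ be a homotopy equivalence with homotopy inverse $h'$, and put $\psi=h'\omega'h\in G$.

\begin{proof}[Proof of Theorem \ref{t:SU}]
By Corollary \ref{c:central}, $\psi^n$ commutes with $\omega^n$ in $G$ for some $n\geq1$. The subspace $h^*H'^+$ is the expanding subspace of $\psi^{*n}$, so it is invariant under $\omega^{*n}$. It is complementary to $h^*H'^\le=H^\le$. Therefore it equals $H^+$.

Represent $\psi^n$ by an exact homeomorphism $\hat\psi$ that commutes with $\omega^n$. By Lemma \ref{l:exact} we may take $h$ exact, with $h\hat\psi=\omega'^nh$. That lemma does not use roughness, and the class of $h\omega^nh'$ commutes with $\omega'^n$. So the same argument makes $h'$ exact. Hence $h$ is a homeomorphism, and both $h$ and $h^{-1}$ are local. Moreover $\theta=h\omega^nh^{-1}$ commutes with $\omega'^n$.

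The map $(T,x)\mapsto(hT,c_h(T,x))$ is an isomorphism $R_u\cong R_u'$. Let $R_s^j$ be the set of pairs whose images under $\omega^{j}$ agree on $B_1$, so that $R_s$ is the inductive limit of the spaces $R_s^j$.

Fix $j$. For a large $l$, the map $h\omega^{nl}=\theta^lh$ sends every pair in $R_s^j$ to a pair that agrees on $B_1$. Applying $\omega'^{nk}$ gives agreement on a ball whose radius tends to infinity with $k$. The map $\theta^{-l}$ is local, and $\theta^{-l}\omega'^{nk}\theta^lh=\omega'^{nk}h$. So $h$ sends $R_s^j$ into $R_s'^{\,nk}$ for a large $k$. The same argument applies to $h^{-1}$. Thus $h$ induces $R_s\cong R_s'$, and hence $R_a\cong R_a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unique}]
The group $G$ is virtually cyclic, and both $|\det\rho(\psi)|$ and $|\det\rho(\omega)|$ exceed one. So $\psi^m=\omega^n$ for some $m,n\ge1$, and $h^*H'^+=H^+$. By Lemma \ref{l:exact} we may take $h$ and $h'$ exact, with $h\omega^n=\omega'^mh$. Then $h$ is a homeomorphism, $c_h$ is canonical, and
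$$c_h(\omega^nT,L^nx)=L'^mc_h(T,x).$$
Taking means gives $\rho(h)L^n=L'^m\rho(h)$. So $\rho(h)^{-1}c_h$ is a shear, and $h$ is affine on the sheared space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:affine}]
\emph{Case 1: $N^+\ne0$.}
By Lemma \ref{l:slow}, an eigenvalue of $L$ of maximal modulus does not occur on $N$. It is therefore simple on $H$, and so are its conjugates. Hence a rational form on $H$ that is nonzero on $(\R^d)^*$ is nonzero on each complex eigenline of $(\R^d)^*$.

It follows that, for large $R$, the vector $w\ne0$ of an $R$-return has a nonzero component along each eigenvector of $L$. By total irreducibility, $w$ is cyclic for every $L^n$. By Lemma \ref{l:return}, every nonzero $\omega^{*n}$-invariant subspace of $N^+$ then has null space $0$.

This has three consequences. First, $\Omega$ is rough. Second, by Lemma \ref{l:slow}, the eigenvalues on $N^+$ are smaller in modulus than all those of $L$, so every shear is trivial. Third, $r=1$ by Proposition \ref{p:split}. Theorem \ref{t:unique} now gives the result.

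\emph{Case 2: $N^+=0$.}
Here $N=H^\le$ and $H^+=(\R^d)^*$. We show that $h^*H'^+\subset H^+\oplus H^-$.

By Lemma \ref{l:H}, $\operatorname{Hom}(H_\Z,\Z)$ is the largest subgroup of the dual lattice of $\Lambda$ on which the transpose of $\omega^*$ is invertible. Its annihilator is the part of $H$ where the eigenvalues are not algebraic units. So $h^*$ respects this part.

For eigenvalues $\alpha'$ of $\omega'^*$ and $\beta$ of $\omega^*$, write $\alpha'\to\beta$ if $h^*$ has a nonzero component between the two generalized eigenspaces. Since $h^*$ is rational, this relation is Galois invariant. If $\alpha'\to\beta$, then
$$|\alpha'|<1\Rightarrow|\beta|<1,\qquad|\beta|>1\Rightarrow|\alpha'|>1,\qquad\beta\text{ is a unit}\Rightarrow\alpha'\text{ is a unit}.$$
Let $\nu_-$ and $\nu_+$ be the proportions of conjugates inside and outside the unit circle. Averaging over a Galois group gives $\nu_-(\alpha')\le\nu_-(\beta)$ and $\nu_+(\beta)\le\nu_+(\alpha')$.

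Suppose that $\alpha'\to\beta$ with $|\alpha'|>1=|\beta|$. Then the last inequality is strict. Since $\beta$ is conjugate to $1/\beta$, it is a unit and $\nu_-(\beta)=\nu_+(\beta)$. So $\alpha'$ is a unit, and
$$0<\nu_-(\alpha')\le\nu_-(\beta)=\nu_+(\beta)<\nu_+(\alpha').$$
Thus $\beta$ has a conjugate outside the circle, which must be an eigenvalue of $L$. All eigenvalues of $L$ are conjugate to it. By Kronecker's theorem, each eigenvalue $\alpha$ of $\omega^*$ is then a conjugate of $\beta$ or a root of unity, so $\nu_-(\alpha)=\nu_+(\alpha)$. But $\alpha\to\alpha'$ holds for the map $h'^*$ and some $\alpha$. This gives $\nu_-(\alpha)\le\nu_-(\alpha')<\nu_+(\alpha')\le\nu_+(\alpha)$, a contradiction.

Hence $c_h$ is linear up to a bounded error. So is $c_{h'}$, because $h'h$ moves tilings by bounded vectors. By the Gottschalk--Hedlund theorem both maps are homotopic to affine maps. Their compositions are then translations, so they are homeomorphisms.
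\end{proof}

\section{\textbf{Examples}}\label{s:ex}

\begin{exam}[Products]
The tiling OneFifth of \cite{GR} has inflation factor $(5+\sqrt5)/2$, whose conjugate is greater than one. A product of $d$ copies of it is totally non-Pisot. The substitutions of the factors generate $\Z^d$ in $G$, so the bound $r\le d$ is attained.
\end{exam}

\begin{exam}[Totally irreducible expansions]
Kenyon \cite{Ke} constructed a self-similar tiling of the plane for every complex Perron number $\alpha$. Suppose that no positive power of $\alpha$ is real and that $\alpha$ has a third conjugate outside the unit circle. The tiling is aperiodic, since $\alpha$ preserves no nonzero discrete subgroup of $\C$, and so $\omega$ is injective \cite{So2}. The expansion is totally irreducible and totally non-Pisot. Hence $\omega$ generates a subgroup of finite index in $G$.

A non-conformal tiling to which Theorem \ref{t:affine} applies is given in \cite{KS}. Its expansion has as eigenvalues the two roots of $x^3-x^2-4x+3$ of modulus greater than one.
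\end{exam}

\begin{exam}[Failure of affine rigidity]
Let $\sigma(a)=aaba$ and $\sigma(b)=bbab$, with tiles of length one. Counting $+1$ for each $a$ and $-1$ for each $b$ defines a class of mean zero with eigenvalue $2$. Let $\phi$ be its canonical cocycle. The product $\Omega=\Omega_\sigma\times\Omega_\sigma$ is rough, and it is self-similar for $\sigma\times\sigma$.

Give $\Omega$ the substitution $\sigma^2\times\sigma$, with $L=\operatorname{diag}(16,4)$. For real $t$,
$$f\big((T_1,T_2),(x_1,x_2)\big)=(0,\ t\,\phi(T_1,x_1))$$
defines a shear. It gives a self-affine tiling space $\Omega_t$ homeomorphic to $\Omega$.

Since $aa$ and $bb$ occur, the vectors $L^k(1,t)$, $L^k(1,-t)$ and $L^k(0,1)$ are vectors of $R_k$-returns in $\Omega_t$, with $R_k\to\infty$. An eigenvalue $\xi$ of a continuous eigenfunction of the translation action therefore satisfies $4^k\xi_2\to0$ and $2t\,4^k\xi_2\to0$ modulo $1$. So $\xi_2$ and $2t\xi_2$ are dyadic rationals. For irrational $t$ this forces $\xi_2=0$. The eigenvalues of $\Omega$, however, include $\Z^2$. Hence there is no affine homeomorphism $\Omega\to\Omega_t$. The conclusion of Kwapisz's theorem thus fails even when one of the two tilings is self-similar.
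\end{exam}

\begin{exam}[Large mapping class groups]
Cabezas and Petite \cite{CP} constructed minimal substitutive Toeplitz $\Z^d$-subshifts for which every element of $GL_d(\Z)$ is the linear part of a symmetry. For their suspensions $\rho(G)\supset GL_d(\Z)$, so $G$ is not virtually abelian when $d\ge2$. Roughness can therefore not be omitted from Theorem \ref{t:MCG}.
\end{exam}

\appendix
\section{\textbf{Additive decompositions}}

Let $\K$ be a set of functions $f$ from a finite dimensional real vector space $V$ to another, with $f(0)=0$ and $f(x)=o(|x|)$. Assume that they have no common nonzero period. A decomposition $V=X_1\oplus X_2$ is \emph{additive} if $f(x_1+x_2)=f(x_1)+f(x_2)$ for all $f\in\K$ and $x_i\in X_i$.

\begin{lem}\label{l:add}
The projections of any two additive decompositions commute. Hence there are finitely many additive decompositions, and $V$ is the direct sum of the nonzero joint eigenspaces of their projections, which we call \emph{atoms}.
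\end{lem}

\begin{proof}
Let $V=X_1\oplus X_2=Y_1\oplus Y_2$ be additive, and let $p_1,p_2$ be the projections of the first decomposition. Write $\Delta_vf=f(\cdot+v)-f$. For $y\in Y_1$ and $y'\in Y_2$ we have $\Delta_y\Delta_{y'}f=0$. That is,
$$\Delta_{p_1y}\Delta_{p_1y'}f(x_1)=-\Delta_{p_2y}\Delta_{p_2y'}f(x_2),\qquad x_i\in X_i.$$
So both sides are constant, and by sublinearity the constant is zero.

If $v\in p_lY_1\cap p_lY_2$, it follows that $\Delta_v\Delta_vf=0$ on $V$. By sublinearity $\Delta_vf=0$ for every $f$, and hence $v=0$. Thus the four spaces $p_lY_m$ are independent. Since $Y_m\subset p_1Y_m\oplus p_2Y_m$, counting dimensions gives equality. So the projections commute. A commuting family of projections of $V$ is finite.
\end{proof}

\end{document}
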